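\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\prob}[1]{{\small\sc #1}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\KL}{{\sf KL}}
\newcommand{\Zp}{\mathbb{Z}_{\ge 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rc}[2]{\tilde c_{#1}(#2)}
\newenvironment{alg}[1]
 {\par\medskip\noindent\begin{tabular}{|l|}\hline
  \begin{minipage}{0.95\textwidth}\smallskip{\bf #1}
  \begin{enumerate}\setlength{\itemsep}{0pt}}
 {\end{enumerate}\smallskip\end{minipage}\\ \hline\end{tabular}\par\medskip}

\begin{document}
\title{Randomized $O(\sqrt n)$-Competitive Algorithm for Covering\\
with Arbitrary Constraints and Submodular Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
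Koufogiannakis and Young gave a $\Delta$-competitive online algorithm for covering with
submodular cost and arbitrary constraints on at most $\Delta$ variables each.
We give a randomized algorithm with ratio $O(\min\{\Delta,\sqrt n\})$ for the same class,
where $n$ is the number of variables. The ratio is optimal up to a constant factor when
$\Delta\ge n^{1/2+\eps}$, and its exponent is optimal for all $n$ and $\Delta$.
It also closes the remaining gap for online {\sc Set Cover} with $n$ sets.
When $n$ is unrestricted, we show that the optimal randomized ratio is exactly $\Delta$.
\end{abstract}

\section{Introduction and summary}

When does randomization help in online covering?
Koufogiannakis and Young \cite{KY} prove that one greedy rule achieves ratio $\Delta$,
offline and online, for a very broad class of covering problems.
They ask which cases have a randomized online algorithm with a smaller ratio.
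We give such an algorithm, and lower bounds that nearly determine the best ratio
as a function of $n$ and $\Delta$.

Throughout, $\vee$ is the coordinate-wise maximum, $|\cdot|$ applied to a vector is the
$1$-norm, and $\log$ has base~2.

\begin{definition}[\bf online Submodular-Cost Covering \cite{KY}]
A continuous, non-decreasing, submodular cost $c:[0,\infty]^n\to[0,\infty]$ is known in advance.
Finitely many constraints $S_1,S_2,\ldots$ arrive in turn. Each is a closed subset of
$[0,\infty]^n$ that is also closed upwards, and each depends on at most $\Delta$ variables.
The algorithm may only increase its vector $x$, and must have $x\in S_t$ after step $t$.
It is \emph{$\rho$-competitive} if $E[c(x)]\le\rho\,\opt$ for every sequence fixed in advance,
where $\opt$ is the minimum of $c$ over $\bigcap_t S_t$.
\end{definition}

Restrictions such as $x_j\in\{0,1\}$ can be folded into the constraints
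\cite[Observation~1]{KY}. As usual in competitive analysis, computation is unrestricted.
Let $R(n,\Delta)$ be the infimum of the ratios achievable by randomized algorithms for all
costs on $n$ variables. The main theorem of \cite{KY} gives $R(n,\Delta)\le\Delta$.
Deterministic algorithms can do no better, even when $n=\Delta$: the adversary
repeatedly demands one of the variables not yet bought.

\paragraph{A randomized algorithm (Sections~\ref{sec:tools} and~\ref{sec:alg}).}
Our main result lets any one set of variables be counted at a square-root rate.

\begin{theorem}[\bf upper bound]\label{thm:main}
Suppose the algorithm is given a set $D$ of $d\ge1$ variables and an integer $k\ge0$ such that
each constraint depends on at most $k$ variables outside $D$.
Then online \prob{Submodular-Cost Covering} has a randomized algorithm with competitive ratio
\[64\sqrt{d(k+2)}+6(k+2).\]
Taking $D=[n]$ and $k=0$, or else using the greedy algorithm, gives
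$R(n,\Delta)\le\min\{\Delta,\,103\sqrt n\}$.
\end{theorem}

The greedy bound in this setting is $d+k$.
Thus the theorem also improves the ratio in \cite{KY} for \prob{Upgradable Caching},
from $d+k$ to $O(k+\sqrt{dk})$.

\paragraph{Lower bounds (Sections~\ref{sec:exact} and~\ref{sec:tradeoff}).}
Both of our lower bounds hold already for unweighted \prob{Set Cover}, with $n$ sets
and each element in at most $\Delta$ of them.

\begin{theorem}[\bf many variables]\label{thm:exact}
For each $\Delta\ge2$ and $\eps\in(0,1)$, we have $R(n,\Delta)\ge(1-\eps)\Delta$ once
$n\ge 2^{C_\eps\Delta\log\Delta}$, where $C_\eps$ depends only on $\eps$.
\end{theorem}

\begin{theorem}[\bf the whole range]\label{thm:tradeoff}
Fix $\eps\in(0,1]$, and let $M=\min\{\Delta,\sqrt n\}$ be sufficiently large.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $\Delta\ge n^{1/2+\eps}$, then $R(n,\Delta)=\Theta_\eps(\sqrt n)$.
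\item[(b)] If $n\ge\Delta^{2+\eps}$, then $R(n,\Delta)\ge\Delta/(\log\Delta)^{O(1/\eps)}$.
\item[(c)] In all cases, $R(n,\Delta)\ge M/2^{O(\sqrt{\log M\log\log M})}$.
\end{itemize}
\end{theorem}

So randomization saves a power of $\Delta$ exactly when $n\le\Delta^{2-\Omega(1)}$,
and in that range Theorem~\ref{thm:main} is optimal up to a constant factor.

\begin{figure}[t]
\centering\small
\begin{tabular}{|llll|}\hline
online problem & randomized ratio & where & comment\\ \hline
\prob{Submodular-Cost Covering} & $\le\Delta$ & \cite{KY} & deterministic\\
\prob{Upgradable Caching} & $\le d+k$ & \cite{KY} & deterministic\\
unweighted \prob{Set Cover} & $O(\sqrt{n\log n})$ & \cite{Korman} & \\
unweighted \prob{Set Cover} & $\Omega(\sqrt n)$ & \cite{DN} & $\Delta$ unrestricted\\
\prob{Vertex Cover} & $=2$ & \cite{TZ} & $n$ unrestricted\\ \hline\hline
\prob{Submodular-Cost Covering} & $O(\sqrt n)$ & \S\ref{sec:alg} & any weights and domains\\
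\prob{Upgradable Caching} & $O(k+\sqrt{dk})$ & \S\ref{sec:alg} & \\
unweighted \prob{Set Cover} & $=\Delta$ & \S\ref{sec:exact} & $n$ unrestricted\\
unweighted \prob{Set Cover} & $\min\{\Delta,\sqrt n\}^{1-o(1)}$ & \S\ref{sec:tradeoff} & all $n$ and $\Delta$\\ \hline
\end{tabular}
\caption{Earlier bounds (top) and new bounds (bottom). For \prob{Set Cover}, $n$ counts sets.}
\end{figure}

\paragraph{Related work: algorithms.}
For the general problem we know of no earlier ratio below $\Delta$, which may equal $n$.
For unweighted \prob{Set Cover}, Korman \cite{Korman} obtains ratio $O(\opt\log(n/\opt))$;
see the account in \cite{DN}. With the trivial ratio $n/\opt$, this gives $O(\sqrt{n\log n})$.
Theorem~\ref{thm:main} removes the logarithm, and allows submodular costs and continuous variables.
For linear costs and linear constraints there are also ratios that are polylogarithmic in the
number of variables and the number of constraints \cite{AAABN,GN}; see \cite{Levin} for a nearly
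matching lower bound. These are better when constraints are few, and are incomparable to ours.

\paragraph{Related work: lower bounds.}
Doron-Arad and Naor \cite{DN} prove $R(n,n)=\Omega(\sqrt n)$, leaving a logarithmic gap.
With their result, Theorem~\ref{thm:main} shows that the ratio for \prob{Set Cover} is $\Theta(\sqrt n)$.
Tang and Zhang \cite{TZ} prove that the optimal ratio for $\Delta=2$ is $2$, using the blueprints of
Assadi, Jiang and Xiang. Our proof for general $\Delta$ also hides the optimum by random shifts,
but needs no blueprints.
Hoppenworth, Long, Mahabadi and Tarnawski \cite{HLMT} prove a lower bound of
$\exp(\Omega(\sqrt{\log n}))$ for \prob{Submodular-Cost Covering}, by revealing the values of a hidden
polynomial at anchor points and placing constraints on the lines through each anchor.
Our proof of Theorem~\ref{thm:tradeoff} combines that scheme with the union-expanding families
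and random halving of \cite{DN}.

\paragraph{What is not shown.}
We improve the online guarantee of \cite{KY}, and not the polynomial-time offline one,
which for constant $\Delta$ is optimal under the Unique Games Conjecture \cite{KR}.
Our algorithm is not efficient. This is unavoidable, because algorithms with ${\rm poly}(n)$
memory have ratio $\Omega(n/\log n)$ \cite{DN}.
We do not determine whether $R(n,\Delta)=\Theta(\min\{\Delta,\sqrt n\})$ for all $n$ and $\Delta$;
the factors lost in Theorem~\ref{thm:tradeoff}(b,c) remain.
Nor do we show that the term $\sqrt{dk}$ is optimal when $1\ll k\ll d$.

\paragraph{Organization.}
Section~\ref{sec:tools} develops two tools, and Section~\ref{sec:alg} uses them to prove
Theorem~\ref{thm:main}. Sections~\ref{sec:exact} and~\ref{sec:tradeoff} give the lower bounds,
and do not depend on those sections or on each other.

\section{Budgets and Perturbed Guesses}\label{sec:tools}

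We assume $\opt<\infty$. We also assume $c(\mathbf 0)=0$, since a ratio for $c-c(\mathbf 0)$
implies the same ratio for $c$.
When $c(u)<\infty$, write $\rc uz=c(u\vee z)-c(u)$ for the residual cost, as in \cite{KY}.
Submodularity, applied to $u\vee z$ and $u'$, and monotonicity give
\begin{equation}\label{eq:dim}
\rc{u'}z\le\rc uz\qquad\text{whenever } u\le u' \text{ and } c(u')<\infty .
\end{equation}
Applying this repeatedly gives $c(u\vee z^1\vee\cdots\vee z^m)\le c(u)+\sum_i\rc u{z^i}$.

\subsection{Replacing submodular cost by linear cost}

Number the variables so that $D=\{1,\ldots,d\}$, and let $e_j$ be the $j$th unit vector.
Given \emph{budgets} $\beta\in[0,\infty)^d$, raise the variables of $D$ in order,
each as far as its budget allows. That is, put $y^0=\mathbf 0$ and $y^j=y^{j-1}\vee v_je_j$,
where $v_j$ is the largest $v\in[0,\infty]$ with $\rc{y^{j-1}}{ve_j}\le\beta_j$.
It exists by continuity. Define $y(\beta)=y^d$.

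Each raise is the basic step of \cite{KY}, and the budgets in part (iii) below are the marginal
values in Edmonds' greedy algorithm \cite{Edmonds}. What matters here is part (ii),
which lets an online algorithm work with $\beta$ in place of $x$.

\begin{lemma}[\bf budgets]\label{lem:budget}
(i) $c(y(\beta))\le|\beta|$.
(ii) If $\beta\le\beta'$, then $y(\beta)\le y(\beta')$.
(iii) If $c(x)<\infty$, there is a $\beta$ with $|\beta|\le c(x)$ and $y(\beta)_j\ge x_j$ for all $j\in D$.
\end{lemma}
\begin{proof}
Part (i) is a telescoping sum.
For (ii), use primes for the vectors built from $\beta'$, and assume inductively that
$y^{j-1}\le y'^{\,j-1}$. By \eqref{eq:dim},
$\rc{y'^{\,j-1}}{v_je_j}\le\rc{y^{j-1}}{v_je_j}\le\beta_j\le\beta'_j$. So $v'_j\ge v_j$.

For (iii), let $x^j$ be $x$ with all coordinates after the $j$th set to zero, and take
$\beta_j=c(x^j)-c(x^{j-1})$. Then $|\beta|=c(x^d)\le c(x)$.
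If $y^{j-1}\ge x^{j-1}$, then \eqref{eq:dim} gives $\rc{y^{j-1}}{x_je_j}\le\beta_j$, so $y^j\ge x^j$.
\end{proof}

\subsection{Following a shrinking set with few guesses}

After scaling and rounding, the optimal budgets will lie in the finite set
\[H=\{h\in\Zp^d : |h|\le 2d\}.\]
Suppose that sets $G_1\supseteq G_2\supseteq\cdots$ in $\Zp^d$ are revealed online,
that each is closed upwards, and that each meets $H$.
We must name a point $b_t\in G_t$ at each time $t$. We want few distinct points,
and we want their coordinate-wise maximum to be small.

For intuition, consider guessing a random point of $H\cap G_t$, and guessing again
when it is eliminated, as in \cite{Korman}. This may take about $\log|H|$ guesses.
Instead we add one random vector $\xi$ to all guesses, in the spirit of
follow-the-perturbed-leader \cite{KV}. We pay for $\xi$ only once.
The sum $h+\xi$ carries little information about $h$, and this information bounds the number of
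guesses. Since all guesses share $\xi$, an unlucky $\xi$ could make them all fail.
We therefore keep a sequence of independent backups, with smaller and smaller perturbations.

Fix a parameter $L>0$. For each \emph{level} $i=0,1,2,\ldots$, let $\eta_i=2^iL/d$, and let
$\mu_i$ be the distribution on $\Zp^d$ with $\mu_i(z)\propto e^{-\eta_i|z|}$.
Its coordinates are independent and geometric, with mean $1/(e^{\eta_i}-1)\le1/\eta_i$.
For a distribution $\pi$ on $H$, let $\pi*\mu_i$ be the law of $h+\xi$, where $h\sim\pi$ and
$\xi\sim\mu_i$ are independent. Define
\[
\Phi^i_t=\min\big\{\KL(\pi*\mu_i\,\|\,\mu_i) : \pi\text{ is a distribution on }H\cap G_t\big\},
\]
where $\KL$ is relative entropy in nats. The density of $\pi*\mu_i$ with respect to $\mu_i$ is
$\sum_{h\le z}\pi(h)e^{\eta_i|h|}$. So the objective is continuous in $\pi$, and a minimizer
$\pi^i_t$ exists; fix one. Moreover $\Phi^i_t$ is non-decreasing in $t$, and
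\begin{equation}\label{eq:range}
0\le\Phi^i_t\le 2d\eta_i=2^{i+1}L .
\end{equation}

\begin{alg}{Alg.~1: perturbed guessing}
\item For each level $i$, draw $\xi^i\sim\mu_i$ independently, once and for all.
\item At time $t$, level $i$ starts a new \emph{epoch} if $t$ is the first time, or if level $i-1$
starts one, or if $\Phi^i_t>\Phi^i_s+1/4$, where $s$ is the start of the current epoch of level $i$.
\item When level $i$ starts an epoch at time $t$, draw a fresh $h\sim\pi^i_t$.
The \emph{guess} of level $i$ for that epoch is $h+\xi^i$.
\item Let $b_t$ be the guess of the lowest level whose guess lies in $G_t$.
\end{alg}

The analysis uses Csisz\'ar's inequality \cite[Theorem~2.2]{Csiszar}:
if $P$ minimizes $\KL(\cdot\|\mu)$ over a convex set of distributions, with finite value,
then every $P'$ in the set satisfies $\KL(P'\|\mu)\ge\KL(P'\|P)+\KL(P\|\mu)$.

\begin{lemma}[\bf analysis of Alg.~1]\label{lem:guess}
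For any sequence $G_1\supseteq G_2\supseteq\cdots$ as above, fixed in advance, each $b_t$ exists
with probability one. The expected number of distinct $b_t$ is at most $\Gamma=4/3+32L$, and
$E\,|\bigvee_t b_t|\le 2d^2/L+2d\,\Gamma$.
\end{lemma}
\begin{proof}
The epochs do not depend on the random choices.
Consider a time $t$ in a level-$i$ epoch that started at $s$.
Let $P=\pi^i_s*\mu_i$ and $P'=\pi^i_t*\mu_i$. The guess has law $P$.
Since $G_t$ is closed upwards, $P'(G_t)=1$.
Since $G_t\subseteq G_s$, the law $P'$ belongs to the convex set over which $P$ is a minimizer.
By Jensen's inequality and then Csisz\'ar's,
\[\ln\frac1{P(G_t)}\le\KL(P'\|P)\le\Phi^i_t-\Phi^i_s\le\frac14 .\]
So the guess lies outside $G_t$ with probability at most $1/4$.
Different levels are independent, so $b_t$ exists with probability one.

By \eqref{eq:range}, level $j$ starts at most $2^{j+3}L$ epochs because of growth in its own $\Phi^j$.
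Summing over $j\le i$, level $i$ has at most $1+2^{i+4}L$ epochs.

Call a level-$i$ epoch \emph{used} if Line~4 selects level $i$ during it. Let $t$ be its last time.
Each lower level keeps a single guess throughout this epoch.
If the epoch is used, all $i$ of these guesses lie outside $G_t$, because the sets shrink.
That has probability at most $4^{-i}$. Hence the expected number of used epochs is at most
\[\sum_{i\ge0}4^{-i}(1+2^{i+4}L)=\Gamma .\]
Finally, $\bigvee_t b_t$ is at most $\sum_i\xi^i$ plus the sum of the vectors $h$ drawn in used epochs.
Each $h$ has norm at most $2d$, and $E\sum_i|\xi^i|\le\sum_i d/\eta_i=2d^2/L$.
\end{proof}

\section{Randomized Algorithm for Submodular-Cost Covering}\label{sec:alg}

We use Alg.~1 to set the variables in $D$, and the greedy algorithm to set the others.
About the latter we need only the following fact \cite[Theorem~1 and Corollary~1]{KY}.
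\begin{quote}\em
The greedy algorithm is deterministic and online. After any sequence of constraints on at most
$k$ variables each, its solution is feasible and costs at most $k$ times the optimum.
\end{quote}

Let $\opt_t$ be the optimal cost for $S_1,\ldots,S_t$; it is attained, by compactness.
For each integer power $B$ of $2$, \emph{phase $B$} consists of the times $t$ with $B/2<\opt_t\le B$.
Within phase $B$, write $y_b=y(\frac Bd\,b)$ for $b\in\Zp^d$.

The \emph{frozen instance for $b$} has only the variables outside $D$, which form a vector $z$
(padded with zeros on $D$). Its cost is $\rc{y_b}z$, and its constraints are
$y_b\vee z\in S_1$, $y_b\vee z\in S_2$, and so on.
This is an instance of \prob{Submodular-Cost Covering} with at most $k$ variables per constraint.
Define
\[
G_t=\{b\in\Zp^d:\text{some $z$ with $\rc{y_b}z\le B$ meets the first $t$ frozen constraints}\}.
\]
For $b\in G_t$, let $z_t(b)$ be the greedy solution after those $t$ constraints.
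It is non-decreasing in $t$, and $\rc{y_b}{z_t(b)}\le kB$.

\begin{alg}{Alg.~2: randomized algorithm for Submodular-Cost Covering}
\item Let $x\leftarrow\mathbf 0$ and $L=\frac14\sqrt{d/(k+2)}$.
\item While $\opt_t=0$, respond to $S_t$ by $x\leftarrow x\vee x'$, for any feasible $x'$ of cost zero.
\item At the start of each phase, start a new copy of Alg.~1 with parameter $L$.
\item At each time $t$ in the phase, give $G_t$ to Alg.~1, obtain $b_t$, and let
$x\leftarrow x\vee y_{b_t}\vee z_t(b_t)$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a phase $B$. We first check that Lemma~\ref{lem:guess} applies.
The sets $G_t$ shrink, and do not depend on the random choices.
They are closed upwards: if $b\le b'$, then $y_b\le y_{b'}$ by Lemma~\ref{lem:budget}(ii),
so by \eqref{eq:dim} any $z$ that works for $b$ works for $b'$.

To see that $G_t$ meets $H$, let $x^*$ be optimal at time $t$, and take $\beta$ from
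Lemma~\ref{lem:budget}(iii). Let $h_j=\lceil d\beta_j/B\rceil$, so that $|h|\le2d$.
Let $z$ be the part of $x^*$ outside $D$. Then $y_h\vee z\ge x^*$ and $\rc{y_h}z\le c(z)\le B$.
Thus $h\in G_t$.

Since $b_t\in G_t$, Line~4 makes $x$ feasible. To bound the cost, let $b^+=\bigvee_t b_t$, with $t$
ranging over the phase. For each distinct value $b$ among the $b_t$, let $z(b)$ be the last vector
$z_t(b)$ used. Every vector joined to $x$ in the phase is at most
$w=y_{b^+}\vee\bigvee_b z(b)$. By \eqref{eq:dim} and Lemma~\ref{lem:budget},
\[
c(w)\le c(y_{b^+})+\sum_b\rc{y_b}{z(b)}\le\frac Bd\,|b^+|+kB\cdot\#\{\text{distinct }b_t\}.
\]
Lemma~\ref{lem:guess} and the choice of $L$ now give
\[
E[c(w)]\le B\Big(\frac{2d}L+(k+2)\Gamma\Big)=B\Big(16\sqrt{d(k+2)}+\frac43(k+2)\Big).
\]
The final cost is at most the sum of $c(w)$ over the phases, since Line~2 contributes nothing.
The values of $B$ sum to at most $4\,\opt$. The theorem follows.
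\end{proof}

In \prob{Upgradable Caching} \cite[Section~3.1]{KY}, the cache holds at most $k$ items, and the
algorithm can invest in $d$ hardware components to lower eviction costs and enlarge the family
of cacheable sets.

\begin{corollary}[\bf upgradable caching]
\prob{Upgradable Caching} has a randomized $O(k+\sqrt{dk})$-competitive algorithm.
\end{corollary}
\begin{proof}
We use the reduction in \cite{KY}. It has linear cost, $d$ hardware variables, and one eviction
variable per request. For a set $Q$ of active requests, its constraint $S_t(Q)$ says that $Q$
is cacheable at time $t$, or that the eviction of some member of $Q-\{t\}$ has been paid for.
At time $t$, reveal $S_t(Q)$ for all $Q$ with $t\in Q$ and $|Q|\le k+1$.
This sequence depends only on the requests, and the optimal schedule satisfies it.

Keep in cache the set $C$ consisting of $t$ and the active requests whose evictions are unpaid.
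No set of size $k+1$ is cacheable, so the constraints force $|C|\le k$.
Then $S_t(C)$ forces $C$ to be cacheable.
Apply Theorem~\ref{thm:main}, with $D$ the set of hardware variables.
\end{proof}

\section{Optimality of $\Delta$ with Many Variables}\label{sec:exact}

In both lower bounds, the algorithm buys a set $A$ of unit-cost variables.
Each constraint is a monotone Boolean function of at most $\Delta$ variables.
Such a function is a conjunction of clauses on the same variables, so the instances are
instances of unweighted \prob{Set Cover}.
By Yao's principle, it suffices to give a random input that always has a small solution,
but on which each deterministic algorithm has large expected cost.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m=\lceil4\Delta/\eps^2\rceil$ and $T=\lceil\Delta\ln(2/\eps)\rceil$.
The variables are the tuples $v=(v_0,v_1,\ldots,v_T)\in\mathbb Z_\Delta\times[m]^T$,
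so $n=\Delta m^T$.
Draw independent, uniformly random functions $\phi_1,\ldots,\phi_T:[m]\to\mathbb Z_\Delta$, and put
\[\sigma_t(v)=v_0+\phi_1(v_1)+\cdots+\phi_t(v_t).\]
The input has rounds $t=1,\ldots,T$. In round $t$, a \emph{slice} is the set of variables with given
values of $v_{t+1},\ldots,v_T$. The value of $\sigma_t$ splits each slice into $\Delta$ \emph{fibers}.
For each slice, reveal every clause that consists of one variable from each of its fibers.
To satisfy these clauses, $A$ must contain an entire fiber of every slice.

On a slice, $\sigma_T-\sigma_t$ is constant. So the set $\{v:\sigma_T(v)=0\}$ satisfies all clauses
of all rounds, and $\opt\le n/\Delta$.

Condition on $\phi_1,\ldots,\phi_{t-1}$. This fixes the set $I$ of variables not bought before round $t$.
Fix a slice $X$ of round $t$. Partition it into $\Delta m$ equal cells
$X_{j,a}=\{v\in X: v_t=j,\ \sigma_{t-1}(v)=a\}$.
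The fiber on which $\sigma_t=a$ is $\bigcup_j X_{j,a-\phi_t(j)}$.
Hence the number $Y_a$ of members of $I$ in that fiber is a sum of independent terms in
$[0,|X|/(\Delta m)]$, and $E[Y_a]=|I\cap X|/\Delta$. It follows that
\[
{\rm Var}(Y_a)\le\frac{|X|}{\Delta m}\,E[Y_a]\le\frac{|X|^2}{\Delta^2m},
\qquad
E\big[\min_aY_a\big]\ge\frac{|I\cap X|}\Delta-\Big(\sum_a{\rm Var}(Y_a)\Big)^{1/2}
\ge\frac{|I\cap X|}\Delta-\frac{|X|}{\sqrt{\Delta m}} .
\]
The algorithm buys at least $\min_aY_a$ new variables in $X$.
So the expected fraction $u_t$ of variables left unbought after round $t$ satisfies
$u_t\le(1-1/\Delta)u_{t-1}+1/\sqrt{\Delta m}$.
Therefore $u_T\le e^{-T/\Delta}+\sqrt{\Delta/m}\le\eps$, and the expected cost is at least $(1-\eps)n$.
\end{proof}

\section{Lower Bound for All $n$ and $\Delta$}\label{sec:tradeoff}

Theorem~\ref{thm:tradeoff} will follow by choosing $m$ and $K$ in the next lemma.

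\begin{lemma}[\bf tradeoff]\label{lem:tradeoff}
There is a constant $C\ge1$ such that, for all integers $m\ge1$ and $K\ge2^{15m}$,
\[
R(n,\Delta)\ge K/1024\qquad\text{whenever}\qquad
n\ge C(8m)^mK^2\quad\text{and}\quad\Delta\ge CK^{1+2/m}\log^4K .
\]
\end{lemma}

The optimal solution will encode a hidden polynomial, whose values at a sequence of anchors are
revealed as in \cite{HLMT}. Each constraint looks at only one line, which keeps $\Delta$ small.
To keep $n$ near $K^2$, we reveal each value one bit at a time, and show that
each bit costs the algorithm $\Omega(\opt)$.

\paragraph{Parameters.}
Let $T(q)=(m+3)q\log q$. Let $q$ be the least power of two with $T(q)\,(q/4m)^m\ge K$.
The left side is increasing, and is below $2^{15m}$ at $64m$, so $q>64m$. Set
\[
T=T(q),\qquad N=q^m,\qquad r=q-1,\qquad g=q/4-1,\qquad b=6T,\qquad w=2^{12}Kb .
\]
Minimality gives $T(q/2)\,(q/8m)^m<K$, and we have $T\le3T(q/2)$. Hence
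\begin{equation}\label{eq:par}
T\le K,\qquad NT\le3(8m)^mK,\qquad q\le8mK^{1/m}.
\end{equation}
Also $2K\le Tq^m\le q^{m+3}$, so $(2K)^r\le2^T$.

The set of \emph{labels} is the vector space $\Lambda=\F_q^{\,b/\log q}$, which has size $2^b$.
A \emph{line polynomial} is a univariate polynomial over $\F_q$ of degree at most $g$
with coefficients in $\Lambda$.

\subsection{Two preliminary lemmas}

We represent labels by a union-expanding family, as in \cite{DN}.

\begin{lemma}[\bf label sets]\label{lem:labels}
There are sets $W_\lambda\subseteq[w]$ of size at most $b$, for $\lambda\in\Lambda$,
with the following properties for every $A\subseteq[w]$.
Call $\lambda$ \emph{old} if $|W_\lambda\setminus A|\le b/2$, and \emph{new} otherwise.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] If $|A|<Kb/4$, then fewer than $K$ labels are old.
\item[(ii)] The sets of any $j\le K$ new labels together contain at least $jb/4$ elements outside $A$.
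\end{itemize}
\end{lemma}
\begin{proof}
Form each $W_\lambda$ from $b$ independent uniform draws.
For $j\le K$ given labels, each of the $jb$ draws repeats an earlier one with conditional probability
at most $2^{-12}$. So more than $jb/4$ repeats occur with probability at most $2^{jb}2^{-3jb}$.
There are at most $2^{jb}$ choices of the labels, and $\sum_{j\ge1}2^{-jb}<1$.
Thus we can fix sets such that any $j\le K$ of them have a union of size at least $3jb/4$.

For (i), $K$ old labels would have a union of size at most $|A|+Kb/2<3Kb/4$.
For (ii), the sum of the sizes of the $j$ sets exceeds the size of their union by at most $jb/4$.
The same is then true of their parts outside $A$, whose sizes sum to at least $jb/2$.
\end{proof}

The next lemma says that preparing for $h$ random values at an anchor takes $\Omega(h)$ new labels
at a typical point of a line. Its determinant argument is of the kind used for subspace designs \cite{GK}.

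\begin{lemma}[\bf random values need new labels]\label{lem:line}
Fix $U\subseteq\F_q\setminus\{0\}$ with $|U|\ge r/2$, and lists $\Lambda_u\subseteq\Lambda$ of size at
most $K$ for $u\in U$. Draw $s_i\in\Lambda$ uniformly and independently for $i\in\{0,1\}^T$.
With probability at least $1/2$, the following holds.
For all $h\le T$, all distinct $i_1,\ldots,i_h$, and all line polynomials $f_1,\ldots,f_h$ with
$f_a(0)=s_{i_a}$ for each $a$,
\[\sum_{u\in U}\big|\{f_1(u),\ldots,f_h(u)\}\setminus\Lambda_u\big|\ge hr/8 .\]
\end{lemma}
\begin{proof}
Fix $h\ge1$. The \emph{pattern} of $(f_1,\ldots,f_h)$ records, for each $u\in U$, the values $f_a(u)$
that lie in $\Lambda_u$, and the partition of the other indices $a$ into classes of equal value.
There are at most $(K+h)^{rh}\le(2K)^{rh}\le2^{Th}$ patterns.
Fix a pattern, with $n_u$ classes at $u$, for which $\sum_un_u<hr/8$.

Let $V_u\subseteq\F_q^h$ consist of the vectors that are constant on each class and zero elsewhere.
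It has dimension $n_u$. Let $\mathcal E$ be the space of $e\in\F_q[X]^h$ of degree at most $g$ with
$e(u)\in V_u$ for all $u\in U$. If two tuples have our pattern, then each of the $b/\log q$
coordinates of their difference belongs to $\mathcal E$.
So $(f_1(0),\ldots,f_h(0))$ takes at most $|\Lambda|^\delta$ values over such tuples,
where $\delta=\dim\{e(0):e\in\mathcal E\}$.

To bound $\delta$, take as columns $\delta$ members of $\mathcal E$ that are independent at $0$.
Keep $\delta$ rows, so that the resulting square matrix is invertible at $0$.
Its determinant is a nonzero polynomial of degree at most $\delta g$.
At $u\in U$ the matrix has rank at most $n_u$, so the determinant vanishes there to order at least
$\delta-n_u$. Hence $\sum_u(\delta-n_u)\le\delta g$. Since $|U|-g\ge r/4$, we get $\delta\le h/2$.

For given distinct $i_1,\ldots,i_h$, the pattern is therefore realizable with probability at most
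$|\Lambda|^{-h/2}=2^{-3Th}$. There are at most $2^{Th}$ choices of indices.
The total failure probability is at most $\sum_{h\ge1}2^{Th}\,2^{Th}\,2^{-3Th}\le1/2$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}]
There is a \emph{block} $\{p\}\times[w]$ of variables for each point $p\in\F_q^m$.
Say that $A$ \emph{holds} label $\lambda$ at $p$ if $\{p\}\times W_\lambda\subseteq A$.

Since $g<q$, the $m$-variate polynomials of total degree at most $g$ form a space of functions of
dimension $J=\binom{m+g}m\ge(q/4m)^m$. Note that $JT\ge K$.
Choose \emph{anchors} $p_1,\ldots,p_J$ at which such a polynomial can take arbitrary values.
For each anchor $p_t$, parametrize each of the $(N-1)/r$ lines through it as $u\mapsto p_t+uv$.
These lines partition the points other than $p_t$.

\smallskip\noindent{\bf The input.}
There is one phase for each anchor.
In phase $t$, draw fresh independent uniform labels $s_i$ for $i\in\{0,1\}^T$, and a fresh uniform
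string $\omega\in\{0,1\}^T$. The phase has rounds $\tau=0,\ldots,T-1$.
In round $\tau$, reveal the following constraint for each line through $p_t$.
\begin{quote}\em
There are a string $i$ that agrees with $\omega$ in its first $\tau$ bits, and a line polynomial $f$
with $f(0)=s_i$, such that $A$ holds $f(u)$ at $p_t+uv$ for every $u\ne0$.
\end{quote}
By \eqref{eq:par}, the number of variables is $Nw=O((8m)^mK^2)$.
Since $m\le\log K$, each constraint depends on $rw=O(Kmq^2\log q)=O(K^{1+2/m}\log^4K)$ variables.

Some polynomial $F:\F_q^m\to\Lambda$ of degree at most $g$ takes, at each anchor, the value $s_\omega$
of that anchor's phase. Holding $F(p)$ at every $p$ satisfies all constraints. So $\opt\le Nb$.

\smallskip\noindent{\bf The cost of a phase.}
Condition on the earlier phases, and suppose that the set $A$ bought so far has $|A|<(N-1)Kb/16$.
Call a point \emph{light} if $A$ has fewer than $Kb/4$ variables in its block.
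Fewer than $(N-1)/4$ points are not light. So at least half of the lines through $p_t$ have at least
$r/2$ light points other than $p_t$.

Fix such a line. Let $U$ be the set of parameters $u\ne0$ of its light points, and let $\Lambda_u$ be
the set of labels that are old for $A$ in the block of $p_t+uv$.
By Lemma~\ref{lem:labels}(i), $|\Lambda_u|<K$. These lists are fixed before the labels $s_i$ are drawn.
So the conclusion of Lemma~\ref{lem:line} holds with probability at least $1/2$.
Condition on labels $s_i$ for which it holds.

After round $\tau$, choose by a fixed rule a pair $(i_\tau,f_\tau)$ that witnesses the algorithm's
satisfaction of this line's constraint. The pair depends only on the first $\tau$ bits of $\omega$.
So, with probability $1/2$, the strings $i_\tau$ and $\omega$ differ in bit $\tau+1$.
Let $h$ be the number of rounds in which this happens; then $E[h]=T/2$ and $h\le T\le K$.
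The strings $i_\tau$ of these rounds are distinct, since they first differ from $\omega$ in
different positions.

By Lemma~\ref{lem:line}, at the end of the phase the algorithm holds at least $hr/8$ new labels on the
line, counting at most $h$ per point. By Lemma~\ref{lem:labels}(ii), it has bought at least $hrb/32$
variables in the blocks of those points during the phase.
Summing over the lines, the expected cost of the phase is at least
\[\frac{N-1}{2r}\cdot\frac12\cdot\frac T2\cdot\frac{rb}{32}=\frac{(N-1)Tb}{256}.\]

\noindent{\bf The total cost.}
If the final cost is at least $(N-1)Kb/16$ with probability at least $1/2$, then its expectation is at
least $(N-1)Kb/32$. Otherwise each phase starts below that threshold with probability at least $1/2$,
and the expected cost is at least $J(N-1)Tb/512\ge(N-1)Kb/512$.
In either case the expected cost is at least $(K/1024)\,Nb$.
\end{proof}

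\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The upper bound in (a) is Theorem~\ref{thm:main}. For the lower bounds we apply
Lemma~\ref{lem:tradeoff}. In each case $K\ge2^{15m}$ holds once $M$ is large.

For (a), take $m=\lceil2/\eps\rceil$ and $K=\lfloor\sqrt{n/(C(8m)^m)}\rfloor$.
Then $K^{1+2/m}\le n^{1/2+\eps/2}$, so the condition on $\Delta$ holds for large $n$.

For (b), take $m=\lfloor\eps\log\Delta/(2\log\log\Delta)\rfloor$ and
$K=\lfloor\Delta/(C\Delta^{2/m}\log^4\Delta)\rfloor$.
Then $(8m)^m\le\Delta^{\eps/2}$ for large $\Delta$, so the condition on $n$ holds.
Also $\Delta^{2/m}=(\log\Delta)^{O(1/\eps)}$.

For (c), take $m=\lceil\sqrt{\log M/\log\log M}\,\rceil$ and
$K=\lfloor M/(C(8m)^mM^{2/m}\log^4M)\rfloor$.
Both conditions hold, because $n\ge M^2$ and $\Delta\ge M$.
The denominator is $2^{O(\sqrt{\log M\log\log M})}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AAABN}
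N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
{\em SIAM Journal on Computing}, 39(2):361--370, 2009.

\bibitem{Csiszar}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization problems.
{\em Annals of Probability}, 3(1):146--158, 1975.

\bibitem{DN}
I.~Doron-Arad and J.~Naor.
A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover.
arXiv:2609.12183, 2026.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In {\em Combinatorial Structures and their Applications}, pages 69--87, 1970.

\bibitem{GN}
A.~Gupta and V.~Nagarajan.
Approximating sparse covering integer programs online.
{\em Mathematics of Operations Research}, 39(4):998--1011, 2014.

\bibitem{GK}
V.~Guruswami and S.~Kopparty.
Explicit subspace designs.
{\em Combinatorica}, 36(2):161--185, 2016.

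\bibitem{HLMT}
G.~Hoppenworth, Y.~Long, S.~Mahabadi, and J.~Tarnawski.
Hardness of online directed Steiner network.
arXiv:2609.22605, 2026.

\bibitem{KV}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
{\em Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\bibitem{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\eps$.
{\em Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem{Korman}
S.~Korman.
On the use of randomization in the online set cover problem.
Master's thesis, Weizmann Institute of Science, 2004.

\bibitem{KY}
C.~Koufogiannakis and N.~E. Young.
Greedy $\Delta$-approximation algorithm for covering with arbitrary constraints and submodular cost.
{\em Algorithmica}, 66(1):113--152, 2013. arXiv:0807.0644.

\bibitem{Levin}
R.~Levin.
An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover.
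arXiv:2609.20610, 2026.

\bibitem{TZ}
Z.~G. Tang and Y.~Zhang.
A tight bound on online vertex cover under edge arrivals.
arXiv:2608.04994, 2026.

\end{thebibliography}
}
\end{document}
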